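# Clique factors and powers of Hamilton cycles in hypergraphs: the optimal order of the degree threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $r\ge3$ there is $c>0$ such that every large $r$-graph with relative minimum pair degree at least $1-c\log q/q^{r-1}$ has a cyclic vertex ordering in which any $q$ consecutive vertices span a clique. This is best possible up to $c$, even for finding a single $q$-clique under a codegree condition. It determines the order of the $\ell$-degree Turán, Hajnal–Szemerédi and Pósa–Seymour thresholds for all $2\le \ell<r$, answering questions of Lo and Zhao and of Lo and Markström. We also show that the logarithmic gain in the Ajtai–Komlós–Pintz–Spencer–Szemerédi theorem needs only a bound on pair degrees.

## 1. Introduction

Fix $r\ge3$. Logarithms are natural. The degree $\deg(S)$ of a vertex set in an $r$-graph is the number of edges containing it. The minimum and maximum degrees of $\ell$-sets are $\delta_\ell$ and $\Delta_\ell$. A set is *independent* if it contains no edge.

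For $1\le\ell<r<q$, let $\tau^{\rm clique}_\ell$, $\tau^{\rm factor}_\ell$ and $\tau^{\rm cycle}_\ell$ be the supremum of those $\delta$ for which, when $n$ is large, every $n$-vertex $r$-graph $G$ with $\delta_\ell(G)\ge(1-\delta)\binom{n-\ell}{r-\ell}$ has, respectively:

- a copy of the complete $r$-graph $K_q^r$;
- a $K_q^r$-factor, that is, a partition of its vertices into copies of $K_q^r$ (assuming $q\mid n$);
- a cyclic vertex ordering in which any $q$ consecutive vertices span $K_q^r$, that is, the $(q-r+1)$th power of a tight Hamilton cycle.

Clearly $\tau^{\rm cycle}_\ell\le\tau^{\rm factor}_\ell\le\tau^{\rm clique}_\ell$. By averaging, each is nondecreasing in $\ell$.

### Previous results

**Cliques.** Classical bounds of Sidorenko and de Caen give $\tau_1^{\rm clique}=\Theta(q^{1-r})$. Lo and Zhao [11], building on Kostochka, Mubayi and Verstraëte [8], proved
$$\tau^{\rm clique}_{r-1}=\Theta(\log q/q^{r-1}).\tag{1}$$
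They asked whether the same holds for every $\ell\ge2$. Rödl, Sales and Zhao [15] proved $\tau^{\rm clique}_{r-2}=\Omega(\log\log q/q^{r-1})$ for $r\ge4$.

**Factors.** Lu and Székely [12] proved $\tau_1^{\rm factor}=\Omega(q^{1-r})$. Lo and Markström [10, Question 1.7] asked how $\tau^{\rm factor}_{r-1}$ behaves, and in particular whether for $r=3$ it behaves like $\log q/q^2$ or like $1/q^2$. The best previous bound is the recent theorem of Delcourt, Henderson, Lesgourgues and Postle [4]:
$$\tau^{\rm factor}_{r-1}=\Omega\big((\log q)^{1-1/(r-1)}/q^{r-1}\big).$$
They raise the possibility that this is the true order, and that for $\ell$-degrees the exponent of the logarithm is $(\ell-1)/(r-1)$.

**Cycles.** The best previous general bound, due to Pavez-Signé, Sanhueza-Matamala and Stein [13], is $\tau^{\rm cycle}_{r-1}\ge\big(\binom{q-1}{r-1}+\binom{q-2}{r-2}\big)^{-1}$, which has order $q^{1-r}$.

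### New results

We state the main theorem for the complement $H$ of $G$.

**Theorem 1.** For every $r\ge3$ there is $c>0$ such that the following holds for all $q>r$ and $n\ge n_0(q,r)$. If $H$ is an $n$-vertex $r$-graph with
$$\Delta_2(H)\le c\,\frac{\log q}{q^{r-1}}\,n^{r-2},$$
then $V(H)$ has a cyclic ordering in which any $q$ consecutive vertices form an independent set.

Together with (1) and monotonicity, this settles the order in all three problems. In particular, neither possibility raised in [4] occurs.

**Corollary 2.** For all $2\le\ell<r$, each of $\tau^{\rm clique}_\ell$, $\tau^{\rm factor}_\ell$ and $\tau^{\rm cycle}_\ell$ is $\Theta_r(\log q/q^{r-1})$.

We do not determine the leading constants. The method also applies to sparse hypergraphs.

**Theorem 3.** For every $r\ge3$ there is $c>0$ such that the following holds. Let $H$ be an $r$-graph on $V$ with at least one edge, with $\Delta_1(H)\le d^{r-1}$ and $\Delta_2(H)\le d^{r-2}/f$, where $d>0$ and $f\ge2$. For every $y:V\to[0,\infty)$, some independent set $I$ satisfies
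$$y(I)\ge c\,\frac{(\log f)^{1/(r-1)}}{d}\,y(V).$$
Equivalently, $H$ has fractional chromatic number $O_r(d/(\log f)^{1/(r-1)})$.

Such a gain was known for uncrowded hypergraphs [1] and linear hypergraphs [5]. Cooper and Mubayi [3] obtained it, even for the ordinary chromatic number, assuming $\Delta_j\le d^{r-j}/f$ for *all* $2\le j<r$. Theorem 3 needs only $j=2$. It also replaces the $\log\log$ in the independence bound of [15] by $\log$.

### Method

We weight vertex sets by $\mathrm e^{-\beta N}$, where $N$ is the number of edges they contain. For constant $\beta$, Jensen's inequality shows that the total weight is large. An entropy inequality shows that little is lost as $\beta\to\infty$. This *cooling* can be confined to one connected family of independent sets, which supplies the connectivity needed for Theorem 1.

Several ingredients have precedents. Conditioning outside a neighbourhood goes back to Shearer [16] and Alon [2]. Penalising partially occupied edges is an idea of Verstraëte and Wilson [17]. Our cores are a form of codegree reduction [3, 9], and admissibility resembles the good orders of Yu and Zhang [18]. Linear programming duality is standard in tiling problems and is used in [4]. We finish with the absorbing method of Rödl, Ruciński and Szemerédi [14].

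Besides the minimax theorem and bounded-differences inequalities, we use two published results.

**Supersaturation** [6]. For all $t,b$ and $\zeta>0$ there is $\zeta'>0$ such that, for large $n$, every $n$-vertex $t$-graph with at least $\zeta n^t$ edges has at least $\zeta' n^{tb}$ vertex sets of copies of the complete $t$-partite $t$-graph with parts of size $b$.

**Rounding** (Kahn [7]). For all $k$ and $\mu>0$ there is $\eta>0$ such that the following holds. If a $k$-graph has a fractional matching of total weight $w$ in which the edges through any two distinct vertices have total weight at most $\eta$, then it has a matching of size at least $(1-\mu)w$.

## 2. Cooling

A *row system* is a finite set partitioned into $m$ *rows* of size $K\ge3$, together with a set $R_z\not\ni z$ for each vertex $z$, such that $R_z\cup\{z\}$ meets each row at most once.

A *state* is a set meeting each row at most once, and $\Omega$ is the set of states. Note that
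$$\text{at most }2^mK^{m-j}\text{ states have }j\text{ or more empty rows.}\tag{2}$$

A set $C$ is *admissible* if, for every $z$, $|C\cap R_z|\ge2$ implies $z\in C$. It is *anchored* if it is admissible and $C\cap R_z\neq\emptyset$ for some $z\in C$.

A *penalty* is a function $g(I)=\prod_{C\subseteq I}g_C$ on states, where the product is over admissible sets and each $g_C\in[0,1]$. Given $g$ and $\mathcal D\subseteq\Omega$, the *boundary* $\partial\mathcal D$ consists of those $I\in\mathcal D$ for which there are a vertex $z$ and a state $I'\notin\mathcal D$ with $g(I')>0$ and $I\triangle I'\subseteq R_z\cup\{z\}$. In particular, $\partial\Omega=\emptyset$.

**Lemma 4 (cooling).** Let $J$ be a hypergraph on a row system, with all edges anchored. Let $N(I)$ count the edges inside $I$. For a penalty $g$ and $\mathcal D\subseteq\Omega$, put
$$Z(\beta)=\sum_{I\in\mathcal D}g(I)\mathrm e^{-\beta N(I)},\qquad Z(\infty)=\sum_{I\in\mathcal D:\ N(I)=0}g(I).$$
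Then for every $\beta\ge3$,
$$Z(\infty)+|\partial\mathcal D|\ \ge\ K^{-8\mathrm e^{-\beta}m}\,Z(\beta).$$

*Proof.* We may assume $Z(\beta)>0$. Choose $I\in\mathcal D$ with probability proportional to its weight $g(I)\mathrm e^{-\beta N(I)}$. Assign each edge $e$ an *owner* $z\in e$ with $e\cap R_z\ne\emptyset$. Let $N_z$ count the edges inside $I$ owned by $z$.

Fix $z$, and partition $\Omega$ into *$z$-classes* according to the set $A=I\setminus(R_z\cup\{z\})$. Call a class *full* if all its states of positive weight lie in $\mathcal D$. Put $\theta_z=\mathbb P(z\in I\mid A)$. We claim that on a full class
$$\mathbb E[N_z\mid A]\le4\mathrm e^{-\beta}\,\theta_z\log(1/\theta_z),\tag{3}$$
where the right side is $0$ if $\theta_z=0$.

We may assume $\theta_z>0$. Let $R$ be the set of vertices of $R_z$ whose rows miss $A$. The class consists of the sets $A\cup B$ and $A\cup B\cup\{z\}$ with $B\subseteq R$.

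An admissible set avoiding $z$ contains at most one vertex of $R$. Hence the weight of $A\cup B$ is the weight of $A$ times $\prod_{u\in B}o_u$, for some $o_u\in[0,1]$. So, given $z\notin I$, the set $B$ has a product law $\pi$ with marginals $\pi_u=o_u/(1+o_u)\ge o_u/2$.

Adding $z$ multiplies the weight by some $\Phi(B)\in[0,1]$. Put $\bar\Phi=\mathbb E_\pi\Phi$. Then $\theta_z=\bar\Phi/(1+\bar\Phi)$, and given $z\in I$ the law of $B$ is $\rho=\pi\Phi/\bar\Phi$. Its relative entropy therefore satisfies
$$D(\rho\|\pi)\le\log(1/\bar\Phi)\le\log(1/\theta_z).\tag{4}$$

Reveal $B\sim\rho$ one vertex of $R$ at a time. When $u$ is reached, let $B_{<u}$ be the part already chosen, and let $\rho_u$ be the conditional probability that $u\in B$. Let $d_u$ count the edges inside $A\cup B_{<u}\cup\{z,u\}$ that contain both $z$ and $u$. Whatever the later choices, adding $u$ multiplies $\Phi$ by at most $\mathrm e^{-\beta d_u}$. Thus
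$$\rho_u\le o_u\mathrm e^{-\beta d_u}\le2\pi_u\mathrm e^{-\beta d_u}.$$
If $d_u\ge1$ and $\pi_u>0$, then $\rho_u\le\pi_u/10$. The relative entropy $D_u$ of $\mathrm{Ber}(\rho_u)$ with respect to $\mathrm{Ber}(\pi_u)$ then satisfies
$$D_u\ge\rho_u\log(\rho_u/\pi_u)+\pi_u-\rho_u\ge\pi_u/2.$$
Since $j\mathrm e^{-\beta j}\le \mathrm e^{-\beta}$ for integers $j\ge0$, in all cases $d_u\rho_u\le4\mathrm e^{-\beta}D_u$.

Every edge counted by $N_z$ meets $B$. Charging it to its last vertex in $B$ gives $N_z\le\sum_{u\in B}d_u$. The chain rule for relative entropy now yields $\mathbb E_\rho N_z\le4\mathrm e^{-\beta}D(\rho\|\pi)$. With (4), this proves (3).

Next, $\theta\log(1/\theta)\le\theta\log K+1/K$. There are $mK$ vertices, and $\sum_z\mathbb E\theta_z=\mathbb E|I|\le m$. Hence
$$\sum_z\mathbb E\big[\theta_z\log(1/\theta_z)\big]\le2m\log K.$$
A state of $\mathcal D\setminus\partial\mathcal D$ lies in a full $z$-class for every $z$. A boundary state contributes at most $\mathrm e^{-\beta}$ to $-Z'(\beta)=\sum_{I\in\mathcal D}N(I)g(I)\mathrm e^{-\beta N(I)}$. Therefore
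$$-Z'(\beta)\le8\mathrm e^{-\beta}m(\log K)Z(\beta)+\mathrm e^{-\beta}|\partial\mathcal D|.$$
So $Y=Z+(1-\mathrm e^{-\beta})|\partial\mathcal D|$ satisfies $(\log Y)'\ge-8\mathrm e^{-\beta}m\log K$ on $[3,\infty)$. Integrating from $\beta$ to $\infty$ proves the lemma. ∎

To handle weights, we duplicate rows along a binary tree. Give each row a *multiplicity* in $\{1,2,4,\dots\}$, and write $2^{k(x)}$ for the multiplicity of the row of $x$. Suppose that $k(u)\ge k(z)$ whenever $u\in R_z$.

The *lift* has vertices $(x,\sigma)$ with $\sigma\in\{0,1\}^{k(x)}$. Its rows are the sets $P\times\{\sigma\}$, where $P$ is an original row, and
$$R_{(z,\sigma)}=\{(u,\sigma'):u\in R_z,\ \sigma\text{ is a prefix of }\sigma'\}.$$
For a binary string $\omega$ of length $\max_x k(x)$, let $x^\omega$ be the copy of $x$ indexed by a prefix of $\omega$. The lifted hypergraph $\tilde J$ has edges $e^\omega=\{x^\omega:x\in e\}$, for $e\in J$ and all $\omega$.

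**Lemma 5 (lifting).** The lift is a row system. If the edges of $J$ are anchored, so are those of $\tilde J$. Each edge $e$ has $\max_{x\in e}2^{k(x)}$ lifts. If $\tilde I$ is an independent state of the lift with $j$ empty rows, then for some $\omega$ the set $\{x:x^\omega\in\tilde I\}$ is an independent state whose empty rows have total multiplicity at most $j$.

*Proof.* Distinct copies of a vertex lie in distinct rows, so the lift is a row system.

Suppose $e^\omega$ contains two members of $R_{(z,\sigma)}$. They are copies of distinct vertices of $R_z$, so $z\in e$. Also $\sigma$ is a prefix of $\omega$, so $(z,\sigma)\in e^\omega$. Thus $e^\omega$ is admissible. It is anchored because $u\in R_z$ implies $u^\omega\in R_{z^\omega}$.

The count of lifts is immediate. For the last assertion, choose $\omega$ uniformly. The resulting set is always an independent state, and the expected total multiplicity of its empty rows is $j$. ∎

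## 3. Cores, and the proof of Theorem 3

The next lemma makes a random sample of $H$ anchored after a few deletions. Implicit constants in Sections 3 and 4 depend only on $r$, unless indicated otherwise.

**Lemma 6 (cores).** Let $H$ be an $r$-graph, and let $L\ge2$ and $s>0$ satisfy
$$\Delta_1(H)s^{r-1}\le L,\qquad\Delta_2(H)s^{r-2}\le L^{-4r}.$$
There is a family of sets of sizes between $3$ and $r$, called *cores*, such that every edge contains a core and the following hold for each vertex $z$.

**(a)** $\sum s^{|T\cup T'|-1}=O(L^{4r-10})$, where the sum is over ordered pairs of possibly equal cores containing $z$.

**(b)** There is a family $\mathcal B_z$ of sets containing $z$, with $\sum_{C\in\mathcal B_z}s^{|C|-1}=O(1/L)$, that has the following property. If $T,T'$ are cores containing $z$, and $e\not\ni z$ is an edge with $|e\cap(T\cup T')|\ge2$, then $T\cup T'\cup e$ contains a member of $\mathcal B_z$.

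*Proof.* Put $w(S)=\deg(S)s^{r-|S|}$ and $\eta_j=L^{-2(r-j)}$. Call $S$ *heavy* if $2\le|S|\le r$ and $w(S)\ge\eta_{|S|}$. Every edge is heavy, and no pair is heavy. Let the cores be the inclusion-minimal heavy sets.

For any nonempty $S$, double counting gives
$$\sum_{T\supseteq S\text{ a core},\ |T|=j}s^{j-|S|}\le\eta_j^{-1}\sum_{T\supseteq S,\ |T|=j}w(T)s^{j-|S|}\le2^r\,w(S)/\eta_j.\tag{5}$$
If $w(S)\le L$, the sum of (5) over $3\le j\le r$ is $O(L^{2r-5})$. This applies to singletons and to all nonempty proper subsets of cores. For distinct cores $T,T'$, the set $T\cap T'$ is a proper subset of $T$. Summing over $T\ni z$, then over $S=T\cap T'$, and then over $T'$ proves (a).

Let $\mathcal B_z$ consist of the following sets, where $T,T'$ are cores containing $z$ and $e\not\ni z$ is an edge:

- $T\cup e$, where $|T\cap e|\ge2$;
- $T\cup T'\cup e$, where $|e\cap(T\cup T')|=2$.

This family has the required containment property. In the first case, $T\cap e$ is a proper subset of $T$, so $w(T\cap e)<\eta_{|T|-1}$. By (5), these sets contribute $O(\sum_jL\eta_{j-1}/\eta_j)=O(1/L)$. By (a), the sets in the second case contribute $O(L^{4r-10}\cdot L^{-4r})$. ∎

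*Proof of Theorem 3.* Since $H$ has an edge, $d^{r-2}\ge f$. If $f$ is bounded in terms of $r$, keep each vertex with probability $1/(2d)$ and delete all vertices in kept edges. Each vertex remains with probability at least $1/(4d)$, which suffices. So assume $f$ is large.

After discarding vertices of weight zero, scaling, and losing a factor of $2$, we may assume $y$ takes values in $\{1,2,4,\dots\}$. Put
$$K=\lfloor f^{1/(15r^2)}\rfloor,\qquad L=K^{3r},\qquad s=\frac Kd\Big(\frac{\log K}{200}\Big)^{1/(r-1)}.$$
Then $s\le1$, and Lemma 6 applies because $f\ge L^{5r}$.

Sample each vertex with probability $s$. Delete $z$ if the sample contains a member of $\mathcal B_z$, or more than $K^{r-1}(\log K)/50$ edges through $z$. By Markov's inequality, each vertex remains with probability at least $s/2$. Fix a remaining set $S$ with $y(S)\ge s\,y(V)/2$.

Order $S$ by nondecreasing weight. Let $R_z$ be the union of $T\setminus\{z\}$ over the cores $T\subseteq S$ whose first vertex is $z$. Let $J$ consist of $K$ disjoint copies of $H[S]$, each carrying these sets $R_z$. The $K$ copies of a vertex $x$ form a row, of multiplicity $y(x)$. This is a row system, and by Lemma 6 all edges are anchored.

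The lift has $m=y(S)$ rows and at most $mK^r(\log K)/50$ edges. Take $g=1$ and $\mathcal D=\Omega$. A uniform choice of one vertex from each row contains a given edge with probability at most $K^{-r}$. Jensen's inequality therefore gives $Z(5)\ge K^{0.9m}$, and Lemma 4 gives $Z(\infty)\ge K^{0.8m}$.

By (2), some independent state has fewer than $m/2$ empty rows. Lemma 5 then gives $K$ independent sets of $H$ with total weight at least $y(S)/2$. One of them has weight at least $s\,y(V)/(4K)$. ∎

## 4. A connected family of independent sets

We now prove Theorem 1. Decreasing $c$ if necessary, we may assume $q$ is large in terms of $r$. Let $n$ be large in terms of $q$, and let $V=V(H)$. Put
$$K=\lfloor q^{1/(15r^2)}\rfloor,\qquad L=K^{3r},\qquad h=K^{r+2}.$$
Choose a multiple $Q$ of $h$ with $20q\le Q\le21q$, and put $s=20KQ/n$. We have $q\ge L^{5r}$ and $\Delta_1(H)\le n\Delta_2(H)$. So, for $c$ small in terms of $r$,
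$$\Delta_1(H)s^{r-1}\le10^{-5}K^{r-1}\log K\le K^r,\qquad\Delta_2(H)s^{r-2}\le L^{-4r}.\tag{6}$$
Fix cores and families $\mathcal B_z$ as in Lemma 6.

We need a standard decomposition of dense graphs.

**Lemma 7.** For every $\gamma\in(0,1)$ there are $\eta>0$ and $l_0$ such that the following holds. From any graph on $M$ vertices one can delete at most $2\gamma M^2$ edges so that any two distinct vertices in the same component are joined, for some $1\le l\le l_0$, by at least $\eta M^l$ walks with $l$ internal vertices.

*Proof.* Repeat two operations while possible. Isolate any vertex whose degree is positive but less than $\gamma M$. If a component has a cut $(A,B)$ with fewer than $\gamma|A||B|$ edges, delete those edges. Each vertex is isolated at most once and each pair is separated at most once, which gives the bound on deletions.

Fix a vertex $a$ in a nontrivial component $C$. Let $A_0$ be its neighbourhood. Obtain $A_{i+1}$ from $A_i$ by adding all vertices with at least $\gamma^3M/4$ neighbours in $A_i$. By induction and pigeonhole, each vertex of $A_i$ is joined to $a$ by $\Omega_{\gamma,i}(M^j)$ walks with $j$ internal vertices, for some $j\le i$.

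If $|C\setminus A_i|\ge\gamma M/2$, at least $\gamma^3M^2/2$ edges leave $A_i$, so $|A_{i+1}\setminus A_i|\ge\gamma^3M/4$. Hence $|C\setminus A_i|<\gamma M/2$ for some $i\le4/\gamma^3$. Every vertex of $C$ then has at least $\gamma M/2$ neighbours in $A_i$. One more pigeonhole step finishes the proof. ∎

Form the graph on the $q$-subsets of $V$ in which two sets are adjacent if they are disjoint and their union is independent. Apply Lemma 7 with $\gamma=(20KQ)^{-2q}/200$, and call the resulting graph $\Gamma$. For a component $\mathcal C$ of $\Gamma$, a *$\mathcal C$-set* is an independent set of size at least $q$ all of whose $q$-subsets belong to $\mathcal C$.

A *task* consists of disjoint sets $W_1,\dots,W_h\subseteq V$, each of size at least $n/(10h)$, and numbers $a_1,\dots,a_h\ge0$ with mean $\bar a$. Its *sample* has $Q$ rows, $Q/h$ for each $j$. A row for $j$ consists of $K$ uniform draws from $W_j$, and all draws are independent.

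The point of the next proposition is that a single component serves every task.

**Proposition 8.** There is a component $\mathcal C$ of $\Gamma$ such that, for every task, with probability at least $3/4$ its sample contains a $\mathcal C$-set $I$ with
$$Q/2\le|I|\le Q,\qquad\sum_ja_j|I\cap W_j|\ge Q\bar a/2.$$

*Proof.* We place the sample at the end of a chain of five random blocks, and choose $\mathcal C$ using only the first two.

**Step 1: sampling.** Let $S_0,\dots,S_3$ each consist of $Q$ rows of $K$ uniform draws from $V$. Let $S_4$ be the sample of the task. All draws are independent.

Rows of $S_0,\dots,S_3$ have multiplicity $1$. A row drawn from $W_j$ has as multiplicity the least power of two that is at least $1+a_j/\bar a$, where $a_j/\bar a$ is read as $0$ if $\bar a=0$. Each multiplicity is at most $4h$, and their total is at most $8Q$.

For any vertex, the probabilities that the individual draws equal it sum to at most $14KQ/n\le s$. Within one row they sum to at most $10hK/n$. So a given set $C$ is drawn with probability at most $s^{|C|}$. If $|C|\le2r$, it is drawn with two of its vertices in one row with probability $O(h/q)s^{|C|}$.

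An *obstruction* is a set, contained in three consecutive blocks, that is either a member of some $\mathcal B_z$, or a union of two intersecting (possibly equal) cores with two of its vertices in one row.

Let $\Lambda$ be either $\Lambda_1=S_0\cup\dots\cup S_3$ or $\Lambda_2=S_2\cup S_3\cup S_4$. Call $\Lambda$ *typical* if:

- **(T1)** its draws are distinct, and it contains no two $q$-sets joined by an edge deleted in forming $\Gamma$;
- **(T2)** it contains at most $q/(8h)$ obstructions;
- **(T3)** it contains at most $(q/r)^2$ ordered pairs of intersecting (possibly equal) cores;
- **(T4)** the sum over edges $e\subseteq\Lambda$ of the largest multiplicity of a row meeting $e$ is at most $K^rq(\log K)/20$.

Condition (T1) fails with probability at most $2\gamma(ns)^{2q}+O_q(1/n)\le0.02$. By Lemma 6, the expected counts in (T2) and (T3) are, as $q\to\infty$,
$$O(Kq/L+KhL^{4r-10})=o(q/h)\qquad\text{and}\qquad O(KqL^{4r-10})=o(q^2).$$
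The expected sum in (T4) is at most $8QK\Delta_1(H)s^{r-1}$. By (6) and Markov's inequality, (T4) fails with probability less than $0.04$. Thus each $\Lambda$ is typical with probability at least $0.9$.

The law of $\Lambda_1$ does not depend on the task. **Fix $S_0,S_1$ once and for all** so that $\Lambda_1$ is typical with conditional probability at least $0.9$. Since $\Lambda_2$ is independent of $S_0,S_1$, for every task the following holds with probability at least $3/4$: both unions are typical and all draws are distinct. Consider any such outcome.

Let $I$ be an independent subset of $\Lambda_1$ or $\Lambda_2$ with $|I|\ge3q$. Any two $q$-subsets of $I$ are disjoint from a third. By (T1), $I$ is therefore a $\mathcal C$-set for a unique component $\mathcal C$, which we call its *colour*.

**Step 2: cleaning.** Order the rows block by block, with nondecreasing multiplicities inside $S_4$. Order the vertices compatibly. For each obstruction, delete the last row it meets. By (T2), the deleted rows have total multiplicity at most $q$. No obstruction survives.

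Let $J$ consist of the surviving edges of $H$ that lie within two consecutive blocks. For surviving $z$, let $R_z$ be the union of $T\setminus\{z\}$ over the surviving cores $T$ that lie within two consecutive blocks and have first vertex $z$. If $z\in S_i$, these cores all lie in $S_i\cup S_{i+1}$, where $S_5=\emptyset$.

As no obstruction survives, $R_z\cup\{z\}$ meets each row at most once. By (T3), $|R_z\cup\{z\}|\le q$.

Suppose $e\in J$ avoids $z$ but contains two vertices of $R_z$. Then the corresponding set $T\cup T'\cup e$ lies in three consecutive blocks. By Lemma 6(b) it contains an obstruction, which is impossible. So every edge of $J$ is admissible. It is anchored because it contains a core.

Lemma 5 now applies. The lift leaves the first four blocks unchanged and has $m\le8Q$ rows. By (T4),
$$10K^{-r}|J|\le10K^{-r}|\tilde J|\le q\log K.\tag{7}$$
Also $8\mathrm e^{-10}m\le q$. So each application below of Lemma 4, with $\beta=10$, loses a factor of at most $K^q$.

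**Step 3: choosing the component.** Let $m_0\ge19q$ be the number of surviving rows of $S_0$. With the sets $R_z\cap S_0$ they form a row system, in which the edges of $J[S_0]$ are anchored. For a state $I$ of this system, put
$$\mathcal E(I)=\sum_{\substack{e\in J[S_0\cup S_1]\\ e\cap S_1\neq\emptyset,\ e\cap S_0\subseteq I}}K^{-|e\cap S_1|}.$$
Each $e\cap S_0$ is admissible in this system, so $g=\mathrm e^{-10\mathcal E}$ is a penalty.

For a uniform choice of one vertex per row, $\mathbb E[N(I)+\mathcal E(I)]\le K^{-r}|J|$. Jensen's inequality, (7), and Lemma 4 with $\mathcal D=\Omega$ give
$$\sum_{I\text{ independent}}\mathrm e^{-10\mathcal E(I)}\ge K^{m_0-2q}.$$
States of size less than $3q$ contribute at most $2^QK^{3q}$, which is less than half of this bound. The other independent states have at most $2^QK^q$ colours, since a colour is determined by any one $q$-subset. Hence a colour $\mathcal C$ with the largest contribution satisfies
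$$\sum_{I\text{ of colour }\mathcal C}\mathrm e^{-10\mathcal E(I)}\ge K^{m_0-4q}.\tag{8}$$

Because we always deleted the *last* row of an obstruction, the surviving rows of $S_0\cup S_1$ depend only on $S_0,S_1$. So do $J[S_0\cup S_1]$ and $\mathcal E$. Breaking ties in a fixed way, $\mathcal C$ is therefore the same for every task and every outcome under consideration.

**Step 4: cooling inside the component.** Now work in the whole lift. Let $g(I)$ be the indicator that $I\cap S_0$ is independent, which is a penalty. Let $\mathcal D$ consist of the states for which $I\cap S_0$ is independent, has size at least $3q$, and has colour $\mathcal C$.

Fix such a set $I_0=I\cap S_0$, and fill the $m-m_0$ rows outside $S_0$ uniformly. The expected number of edges is at most $\mathcal E(I_0)+K^{-r}|\tilde J|$. Jensen's inequality, (7) and (8) give $Z(10)\ge K^{m-5q}$. By Lemma 4,
$$Z(\infty)+|\partial\mathcal D|\ge K^{m-6q}.\tag{9}$$

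Suppose $I\in\mathcal D$ and $|I\cap S_0|\ge4q$. If $g(I')>0$ and $|I\triangle I'|\le q$, then $I'\cap S_0$ is independent and shares at least $3q$ vertices with $I\cap S_0$. Thus $I'\in\mathcal D$. It follows that every boundary state has at least $m_0-4q\ge7q$ empty rows.

By (2), the number of states with at least $7q$ empty rows is at most $2^mK^{m-7q}<\frac12K^{m-6q}$. So (9) shows that some independent state in $\mathcal D$ has fewer than $7q$ empty rows.

Lemma 5 gives a $J$-independent state $I$ such that $I\cap S_0$ has colour $\mathcal C$, and the empty or deleted rows have total multiplicity at most $8q\le Q/2$. In particular, $|I\cap S_i|\ge Q/2\ge3q$ for every $i$.

Each set $I\cap(S_i\cup S_{i+1})$ is independent in $H$, so consecutive sets $I\cap S_i$ have the same colour. Hence $I\cap S_4$ is a $\mathcal C$-set. Finally, give each row drawn from $W_j$ the weight $a_j$. The rows of $S_4$ have total weight $Q\bar a$, and by the choice of multiplicities those missed by $I$ have total weight at most $Q\bar a/2$. ∎

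## 5. Building the cycle

Fix $\mathcal C$ from Proposition 8. Say that a sample *succeeds* if it contains a set $I$ as in that proposition. From now on, constants named $\zeta$ or $\zeta'$ may depend on $q$, but not on $n$ or $H$.

We use a simple counting observation. Suppose a random set contains each given $j$-set with probability at most $s^j$, and contains a member of a family of $j$-sets with probability at least $p$. Then that family has at least $p(20KQ)^{-j}n^j$ members.

An *absorber* for a vertex $x$ is a $\mathcal C$-set $A\not\ni x$ of size $2q$ such that $A\cup\{x\}$ is independent.

**Lemma 9.** There is $\zeta>0$ such that every vertex has at least $\zeta n^{2q}$ absorbers.

*Proof.* Take a task whose sets avoid $x$, with sample $S$. By (6), the expected number of edges through $x$ in $S\cup\{x\}$ is at most $K^r$. So with probability at least $1/2$, the sample succeeds and there are at most $4K^r\le q$ such edges. Deleting at most $q$ vertices from $I$ then makes $I\cup\{x\}$ independent, so $S$ contains an absorber. Apply the counting observation. ∎

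Put $t=4q$. A *tile* is an independent $t$-set containing a $\mathcal C$-set of size $3q$.

**Lemma 10.** For every $\mu\in(0,1)$ there is $\zeta>0$ such that the following holds. If $V'\subseteq V$ has size $n'\ge n/2$ and $y:V'\to[0,1]$ has mean $\bar y$, then at least $\zeta n^t$ tiles in $V'$ have mean weight at least $\bar y-\mu$.

*Proof.* List $V'$ by nonincreasing weight. Let $W_1,\dots,W_h$ be the first $h$ consecutive intervals of length $w=\lfloor n'/(4h)\rfloor\ge n/(10h)$, and let $U$ be their union. Put $y_0=\min_Uy$, let $y'=y-y_0$ on $U$, and let $\sigma=y'(U)/n'$. Then $\bar y\le y_0+\sigma$. So it suffices to find many tiles $A\subseteq U$ with $y'(A)\ge t(\sigma-\mu)$.

Take the task with $a_j=\min_{W_j}y'$, and let $S$ be its sample. Since $y'(W_{j+1})\le wa_j$,
$$\sigma\le y'(W_1)/n'+\bar a/4.\tag{10}$$

*Case 1: $\bar a\ge2\sigma$.* If $S$ succeeds, then $y'$ has mean at least $\bar a/2\ge\sigma$ on $I$. The $t$ heaviest vertices of $I$ form a suitable tile, and the counting observation applies.

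*Case 2: $\bar a<2\sigma$.* By (10), $y'$ has mean at least $2h\sigma$ on $W_1$. Independently of $S$, choose a uniform $b$-subset $X_0$ of $W_1$, where $b=\lceil t/h\rceil$. Then $\mathbb E\,y'(X_0)\ge2t\sigma$ and $b/w\le80q/n$. A given set $C$ lies in $X_0\cup S$ with probability at most $s^{|C|}$, even conditionally on $x\in X_0$ for some $x\notin C$.

Let $X$ consist of the vertices of $X_0$ that lie in no edge inside $X_0$ and in at most $K^{r+1}$ edges inside $X_0\cup S$. Given $x\in X_0$, the expected number of edges through $x$ inside $X_0$ is at most
$$w\Delta_2(H)(b/w)^{r-1}=O_r((\log q)/h).$$
The expected number inside $X_0\cup S$ is at most $K^r$. So, given $x\in X_0$, with probability at least $1/2$ both $x\in X$ and $S$ succeeds.

Let $Y=y'(X)+t\mu$ if $S$ succeeds, and $Y=0$ otherwise. Then $\mathbb EY\ge t\sigma+t\mu/2$ and $Y\le2t$, so $\mathbb P(Y>t\sigma)\ge\mu/4$. In this event $S$ succeeds and $y'(X)\ge t(\sigma-\mu)$.

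Every edge inside $I\cup X$ meets both $X$ and $I\setminus X$. Delete one vertex of $I\setminus X$ from each such edge. At least $10q-b-bK^{r+1}\ge t$ vertices of $I\setminus X$ remain. Since $|X|\le q$, adding $t-|X|$ of them to $X$ gives a suitable tile. Apply the counting observation to $X_0\cup S$. ∎

A *path* is a sequence of at least $2q$ distinct vertices in which any $q$ consecutive vertices are independent, and whose first $q$ vertices and last $q$ vertices each form a member of $\mathcal C$. These two sets are its *ends*.

**Lemma 11.** For every $\xi>0$ and large $n$, every $V'\subseteq V$ of size $n'\ge n/2$ contains at most $\xi n$ disjoint paths that together cover all but at most $\xi n$ of its vertices.

*Proof.* Put $b=\lceil1/\xi\rceil+1$, $k=tb$ and $\mu=\min(\xi,1)/(k+1)$. Let $\mathcal P$ be the $k$-graph of vertex sets of $k$-vertex paths in $V'$.

Consider a complete $t$-partite $t$-graph in $V'$ with parts of size $b$, all of whose edges are tiles. Split its vertices into $b$ disjoint tiles. Each tile contains a $\mathcal C$-set of size $3q$. We can therefore order the parts so that the first $q$ vertices of the first tile, and the last $q$ vertices of the last tile, form members of $\mathcal C$. List the tiles in turn, each in this order. Any $q$ consecutive vertices lie in distinct parts, hence in a tile. So the list is a path.

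By Lemma 10 and supersaturation, there is thus $\zeta'>0$ such that, for every $y:V'\to[0,1]$, at least $\zeta'n^k$ members of $\mathcal P$ have mean weight at least $\bar y-\mu$.

Apply the minimax theorem to the convex set of probability distributions on $\mathcal P$ with all atoms at most $1/(\zeta'n^k)$. We obtain one such distribution whose vertex marginals $p_x$ satisfy
$$\sum_xy(x)\,(p_x-k/n')\ge-k\mu\qquad\text{for all }y:V'\to[0,1].$$
Take $y$ to be the indicator of $\{x:p_x<k/n'\}$. Since $\sum_xp_x=k$, we get $\sum_x(p_x-k/n')_+\le k\mu$.

Scale the distribution by $n'/k$. The total excess of the vertex loads over $1$ is at most $\mu n'$. Reducing edge weights therefore gives a fractional matching of total weight at least $n'/k-\mu n'$. Every pair of vertices has load at most $1/(\zeta'n)$.

By Kahn's theorem, $\mathcal P$ has a matching covering all but at most $(k+1)\mu n\le\xi n$ vertices. It has at most $n/k\le\xi n$ edges. ∎

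*Proof of Theorem 1.* For disjoint $A,B\in\mathcal C$, a *connector* is a sequence $A_1,\dots,A_l$ such that $A,A_1,\dots,A_l,B$ is a walk of pairwise disjoint sets in $\Gamma$. A connector joins a path ending in $A$ to a path starting with $B$, provided it avoids their other vertices. Indeed, every new interval of $q$ vertices lies in two consecutive sets of the walk, so it is independent.

For fixed $l$, only $O_{q,l}(n^{lq-1})$ walks from $A$ to $B$ fail the disjointness condition. By Lemmas 7 and 9, we can fix $\zeta>0$ such that:

- every disjoint pair $A,B\in\mathcal C$ has at least $\zeta n^{lq}$ connectors of some length $l=l(A,B)\le l_0$;
- every vertex has at least $\zeta n^{2q}$ absorbers.

A set of $u$ vertices meets at most $lq\,u\,n^{lq-1}$ of the connectors of length $l$ for a given pair.

**Absorbing path.** Choose $\alpha>0$ small in terms of $\zeta,q,l_0$. Take $\lfloor\alpha n\rfloor$ disjoint $2q$-sets uniformly at random. By the bounded-differences inequality for random permutations, with high probability they include at least $\zeta\alpha n/2$ absorbers for every vertex.

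Keep those that are $\mathcal C$-sets, and order each arbitrarily. Join them greedily, using disjoint connectors, into one path $P_0$ on at most $(l_0+2)q\alpha n$ vertices. This is possible because $\alpha$ is small. For the same reason, every pair still has at least $\zeta n^{lq}/2$ connectors avoiding $P_0$.

Any set of at most $\zeta\alpha n/2$ outside vertices can be added to $P_0$ without changing its ends. To do so, assign the vertices distinct absorbers, and insert each vertex in the middle of its absorber.

**Reservoir.** Put each vertex outside $P_0$ into a set $R$ independently with probability $\alpha'=\zeta\alpha/8$. By bounded differences, we may fix $R$ so that $|R|\le2\alpha'n$ and every pair has at least $\frac14\zeta(\alpha')^{l_0q}n^{lq}$ connectors inside $R$.

**Completion.** Choose $\xi>0$ small in terms of all the preceding constants. Apply Lemma 11 to $V\setminus(V(P_0)\cup R)$. Join the resulting paths and $P_0$ cyclically, using disjoint connectors in $R$. At most $\xi n+1$ connectors are needed, so they can be chosen greedily.

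At most $2\alpha'n+\xi n\le\zeta\alpha n/2$ vertices remain. Absorbing them into $P_0$ gives the required cyclic ordering. ∎
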